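\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand\Ex{\mathsf{E}}
\newcommand\Prob{\mathsf{Pr}}
\newcommand\Ll{\mathcal{L}}
\newcommand\Xx{\mathcal{X}}
\newcommand\N{\mathbb N}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\supp{\operatorname{\sf supp}}

\numberwithin{equation}{section}
\newtheoremstyle{mythm}{9pt}{9pt}{\itshape}{0pt}{\bfseries}{}{ }
  {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\newtheoremstyle{mydef}{9pt}{9pt}{\normalfont}{0pt}{\bfseries}{}{ }
  {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\theoremstyle{mythm}
\newtheorem{thm}[equation]{Theorem.}
\newtheorem{pro}[equation]{Proposition.}
\newtheorem{lem}[equation]{Lemma.}
\theoremstyle{mydef}
\newtheorem{rmks}[equation]{Remarks.}

\begin{document}
\title[Positive recurrence of reflected random walk]
{A short proof of positive recurrence for multidimensional reflected random walk}
\author{Claude}
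\date{Autonomous unpublished manuscript}

\begin{abstract}
Kloas and Woess proved that if every coordinate of a reflected random walk in an
orthant is positive recurrent, then each class of the state space carries a unique
invariant probability measure, whose support absorbs the walk and is positive
recurrent. We give a short, self-contained proof which treats lattice and
non-lattice coordinates together. We also obtain their theorem on additional
non-reflected coordinates, in a form without moment conditions.
\end{abstract}

\maketitle
\baselineskip 15pt

\section{Introduction}\label{sec:intro}

Let $Y_1, Y_2, \dots$ be independent random vectors in $\R^r$ with common law $\mu$.
Reflected random walk (RRW) starting at $x \in \R_+^r$ is the Markov chain
$$
X_0^x = x\,,\quad X_n^x = f_{Y_n}(X_{n-1}^x)\,,\quad\text{where}\quad
f_a(x) = \bigl(|x_1-a_1|,\dots,|x_r-a_r|\bigr).
$$
For $r=1$ and non-negative increments, invariant measures were found by
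{\sc Feller}~\cite{Fe}, {\sc Knight}~\cite{Kn} and {\sc Boudiba}~\cite{Bo}.
The delicate point is uniqueness. {\sc Leguesdron}~\cite{Le} and
{\sc Benda}~\cite{Be} derived it from contraction properties of compositions of the
maps $f_a\,$; see {\sc Peign\'e and Woess}~\cite{PeWo} for an account. Bounded
non-negative increments were also studied by {\sc Abrams, Landau, Landau,
Pommersheim and Zaslow}~\cite{ALLPZ} and by {\sc Mattingly}~\cite{Ma}. In higher
dimension, {\sc Peign\'e}~\cite{Pe} treated non-lattice marginals, and
{\sc Kloas and Woess}~\cite[Theorem 4.3]{KlWo} settled the general case.

The purpose of this note is to simplify the proof of that last theorem.
The argument of \cite{KlWo} starts from the theory of local contractivity, with
Leguesdron's theorem for the non-lattice coordinates and Benda's version of the
Euclidean algorithm for the lattice ones. It passes to the process observed at the
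returns to a parity class, proves positive recurrence for each of the two kinds of
marginals of that process, applies backward iteration, and lifts the resulting
measures to the original walk. None of these steps is needed here. We show that the
distance between two points of equal parity can be decreased \emph{once}. In a
stationary pair of trajectories the distance cannot decrease at all, so the two
trajectories coincide. The theorem follows from this.

The setting is that of \cite[\S 4]{KlWo}. We have $r=r_1+r_2\,$, the measure $\mu$
lives on $\Z^{r_1}\times\R^{r_2}$, and the state space is
$\Xx = \N_0^{r_1}\times\R_+^{r_2}$, with the Euclidean distance. The marginals
$\mu_i$ of $\mu$ satisfy
\begin{equation}\label{eq:standing}
\begin{aligned}
&\mu_i\bigl((0,\infty)\bigr)>0 &&\text{for all } i,\\
&\gcd\supp(\mu_i)=1 &&\text{for } i\le r_1 \text{ (lattice case)},\\
&\supp(\mu_i)\not\subset\kappa\Z \text{ for every } \kappa>0
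  &&\text{for } i>r_1 \text{ (non-lattice case)}.
\end{aligned}
\end{equation}
The $i$-th coordinate of $(X_n^x)$ is the one-dimensional RRW driven by $\mu_i\,$.

We call a set $\Ll$ \emph{absorbing} if $X_1^x\in\Ll$ almost surely for every
$x\in\Ll$, and we write $\tau_U^x=\inf\{n\ge1 : X_n^x\in U\}$. The walk is
\emph{positive recurrent} on a closed absorbing set $\Ll$ if
$\Ex(\tau_U^x)<\infty$ whenever $U$ is open and $x\in U\cap\Ll$. In \cite{KlWo},
this is used interchangeably with the existence of an invariant probability measure.
Our proof accepts the hypothesis in either form and gives the conclusion in both.

In \S 2 we collect some standard facts, with their proofs. In \S 3 we show that on
the half-line, every non-negative element of the group generated by the steps can be
moved to $0$. The closest earlier work is \cite[Lemmas 3.1 and 3.3]{ALLPZ}, where
orbits under two positive steps are computed modulo the larger one, and an interval
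is shortened by moving its midpoint close to $0$; see also {\sc Lu and
Nowicki}~\cite{LuNo}. Both ideas are used here. Our Lemma \ref{lem:zero} extends the
first to arbitrary sets of steps, of either sign, which removes all arithmetic case
distinctions. The main theorem is proved in \S 4. Stationary couplings are a classical
device, and the way we use one is a probabilistic form of the fixed point argument of
{\sc Edelstein}~\cite{Ed}. Finally, \S 5 gives a short proof of the second main
result of \cite{KlWo}, on non-reflected coordinates.

\section{Preliminaries on hitting times and invariant measures}\label{sec:prelim}

This section does not use \eqref{eq:standing}. All trajectories are driven by the
same $(Y_n)$, and random starting points are always independent of $(Y_n)$. Each
component of $f_a$ is $1$-Lipschitz, so that
$$
D_n(x,y)=\|X_n^x-X_n^y\|
$$
is non-increasing in $n$. In particular, if $U$ contains all points within distance
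$\delta$ of a Borel set $B$, then
\begin{equation}\label{eq:shadow}
\tau_U^x\le\tau_B^y\quad\text{whenever}\quad\|x-y\|\le\delta .
\end{equation}
Put $F_B=\{y : \Ex(\tau_B^y)<\infty\}$. Conditioning on the first step shows that
\begin{equation}\label{eq:first}
X_1^y\in F_B\cup B\quad\text{almost surely, for every } y\in F_B\,.
\end{equation}

Let $P$ be the transition kernel and $m_n^x=\frac1n\sum_{k=1}^nP^k(x,\cdot)$. Part
(a) of the next lemma is the Krylov--Bogolyubov argument, and (c) is one half of
Kac's formula.

\begin{lem}\label{lem:standard}
\emph{(a)} Every vague limit point of $(m_n^x)$ is invariant. In particular, if
$(X_n^x)$ is tight, then a subsequence of $(m_n^x)$ converges weakly to an invariant
probability measure.
\\[3pt]
\emph{(b)} The support $\Ll$ of an invariant probability measure $\nu$ is absorbing.
\\[3pt]
\emph{(c)} For such $\nu$ and every Borel set $B$, we have
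$\int_B\Ex(\tau_B^y)\,d\nu(y)\le1$.
\end{lem}

\begin{proof}
(a) If $\varphi$ is continuous and vanishes at infinity, then so does $P\varphi$, by
dominated convergence. Moreover,
$|\int(P\varphi-\varphi)\,dm_n^x|\le2\|\varphi\|_\infty/n$.

(b) The continuous function
$x\mapsto\Ex\bigl(\min\{1,\operatorname{dist}(X_1^x,\Ll)\}\bigr)$ has $\nu$-integral
$0$, so it vanishes on $\Ll$.

(c) Start the walk with law $\nu$. The probability that its last visit to $B$ up to
time $N$ occurs at time $N-n$ is $\int_B\Prob[\tau_B^y>n]\,d\nu(y)$. Sum over
$n=0,\dots,N$ and let $N\to\infty$.
\end{proof}

\section{The walk on the half-line}\label{sec:one}

In this section $r=1$, so that $f_a(u)=|u-a|$ and $\Xx$ is $\N_0$ or $\R_+\,$.

\medskip
\noindent\textbf{A. Reaching the origin}
\smallskip

\noindent
The following lemma contains all the arithmetic that we need.

\begin{lem}\label{lem:zero}
Suppose that $A\subset\R$ contains a number $b>0$. Then every $z\ge0$ in the additive
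group generated by $A$ is sent to $0$ by a finite composition of maps $f_a\,$,
$a\in A$.
\end{lem}

\begin{proof}
We follow a point $u\ge0$ modulo $b$. Repeated application of $f_b$ brings it into
$[0,b)$ without changing its residue, and one more application changes the residue to
$-u$. Thus we can change the sign of the residue at will. As $f_a(u)=\pm(u-a)$, we can
therefore pass from residue $u$ to residue $u-a$. Changing the sign before and after,
we can also pass to $u+a$. Since $z$ is a finite sum of terms $\pm a$ with $a\in A$,
we can move $z$ to a multiple of $b$, and from there to $0$ by iterating $f_b\,$.
\end{proof}

\noindent\textbf{B. Tightness}
\smallskip

\noindent
As in \cite{KlWo}, let
\begin{equation}\label{eq:L}
\Ll=\{x\in\Xx : x\le N\},\quad\text{where}\quad
N=\begin{cases}\sup\supp(\mu)&\text{if }\supp(\mu)\subset\R_+\,,\\
\infty&\text{otherwise.}\end{cases}
\end{equation}
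This set is closed and absorbing, and it contains $0$. The hypothesis of the main
theorem will be used only through the next lemma.

\begin{lem}\label{lem:tight}
\emph{(a)} If RRW has an invariant probability measure, then $(X_n^x)$ is tight for
every $x$.
\\[3pt]
\emph{(b)} If RRW is positive recurrent on $\Ll$, then it has an invariant
probability measure.
\end{lem}

\begin{proof}
(a) If $\xi$ has the invariant law, then $X_n^x\le X_n^\xi+|x-\xi|$, and the law of
$X_n^\xi$ does not depend on $n$.

(b) Let $B=[0,1)\cap\Xx$ and $F=F_B\cap\Ll$. By hypothesis $B\cap\Ll\subset F$, so
$F$ is absorbing by \eqref{eq:first}. Choose finitely many points $y$ of
$K=F\cap[0,2]$ such that each $x\in K$ is within distance $1$ of one of them. By
\eqref{eq:shadow}, there is $C\in\N$ with $\Ex(\tau_K^x)\le C$ for all $x\in K$.
Hence the time of the $n$-th return of $(X_k^0)$ to $K$ has mean at most $Cn$, and it
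is at most $2Cn$ with probability at least $1/2$. Thus
$m_{2Cn}^0([0,2])\ge1/(4C)$ for all $n$. A vague limit point of these measures is
finite and non-zero, and it is invariant by Lemma \ref{lem:standard}(a).
\end{proof}

\section{The walk in the orthant}\label{sec:orthant}

We return to arbitrary $r$ and assume \eqref{eq:standing}. The \emph{parity} of $x$
is $\pi(x)=(x_1,\dots,x_{r_1})\bmod 2$. It satisfies $\pi(f_a(x))=\pi(x)+\pi(a)$, so
points of equal parity keep equal parity. Let $\Gamma^{(j)}$ be the cosets in
$(\Z/2\Z)^{r_1}$ of the subgroup generated by $\pi(\supp(\mu))$. The \emph{classes}
$$
\Xx^{(j)}=\{x\in\Xx : \pi(x)\in\Gamma^{(j)}\}
$$
are closed and absorbing. For $x\in\Xx^{(j)}$, the process $\bigl(\pi(X_n^x)\bigr)$
is an irreducible random walk on the finite set $\Gamma^{(j)}$, and its only
invariant distribution is the uniform one. If $r_1=0$, then all points have the same
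parity and $\Xx$ is the only class.

\begin{lem}\label{lem:once}
If $x\ne y$ and $\pi(x)=\pi(y)$, then $\Ex\bigl(D_n(x,y)\bigr)<\|x-y\|$ for some $n$.
\end{lem}

\begin{proof}
We may suppose that $x_i<y_i$ for some $i$. The set $A=\{a_i : a\in\supp(\mu)\}$ is
dense in $\supp(\mu_i)$. By \eqref{eq:standing}, it contains a positive number, and
the group which it generates is $\Z$ if $i\le r_1$ and is dense in $\R$ if $i>r_1\,$.
In the first case $y_i-x_i\ge2$. So in both cases this group contains a number $z$
with $x_i<z<y_i\,$.

By Lemma \ref{lem:zero}, there are $a^1,\dots,a^n\in\supp(\mu)$ such that the $i$-th
component $g$ of $f=f_{a^n}\circ\dots\circ f_{a^1}$ satisfies $g(z)=0$. Since $g$ is
non-negative and $1$-Lipschitz,
$$
|g(x_i)-g(y_i)|\le\max\{g(x_i),g(y_i)\}\le\max\{z-x_i\,,\,y_i-z\}<y_i-x_i\,.
$$
The other components do not increase distances, whence $\|f(x)-f(y)\|<\|x-y\|$. This
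inequality persists in a neighbourhood of $(a^1,\dots,a^n)$. Thus
$D_n(x,y)<\|x-y\|$ with positive probability, while $D_n(x,y)\le\|x-y\|$ always.
\end{proof}

\begin{pro}\label{pro:sync}
Suppose that $\pi(x)=\pi(y)$ and that $(X_n^x)$ is tight. Then $D_n(x,y)\to0$ almost
surely.
\end{pro}

\begin{proof}
The pair $(X_n^x,X_n^y)$ is a reflected random walk with increments $(Y_n,Y_n)$. It
stays in the closed set
$$
\Delta=\{(u,v) : \pi(u)=\pi(v),\ \|u-v\|\le\|x-y\|\},
$$
so it is tight. By Lemma \ref{lem:standard}(a), its averaged laws converge weakly,
along a subsequence, to an invariant probability measure $\lambda$ on $\Delta$. The
function $D_0(u,v)=\|u-v\|$ is bounded and continuous on $\Delta$. Invariance gives
$$
\int_\Delta\Bigl(\|u-v\|-\Ex\bigl(D_n(u,v)\bigr)\Bigr)\,d\lambda(u,v)=0
\quad\text{for every } n.
$$
The integrands are non-negative, so they all vanish $\lambda$-almost everywhere. By
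Lemma \ref{lem:once}, $\lambda$ is carried by the diagonal. As $D_k(x,y)$ is
non-increasing in $k$,
$$
\Ex\Bigl(\lim_{k\to\infty}D_k(x,y)\Bigr)
=\lim_{n\to\infty}\frac1n\sum_{k=1}^n\Ex\bigl(D_k(x,y)\bigr)
=\int_\Delta D_0\,d\lambda=0. \qedhere
$$
\end{proof}

We can now prove \cite[Theorem 4.3]{KlWo}.

\begin{thm}\label{thm:main}
Assume \eqref{eq:standing}, and suppose that for every $i$, the RRW driven by $\mu_i$
is positive recurrent on the corresponding set \eqref{eq:L}. Then the following holds
for each class $\Xx^{(j)}$.
\\[3pt]
\emph{(a)} There is exactly one invariant probability measure $\nu^{(j)}$ on
$\Xx^{(j)}$.
\\[3pt]
\emph{(b)} Its support $\Ll^{(j)}$ absorbs the walk: for every $x\in\Xx^{(j)}$,
almost surely $\operatorname{dist}(X_n^x,\Ll^{(j)})\to0$. If $r_2=0$, this means that
$X_n^x\in\Ll^{(j)}$ for all large $n$.
\\[3pt]
\emph{(c)} The walk is positive recurrent on $\Ll^{(j)}$. More precisely, if $U$ is
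open and meets $\Ll^{(j)}$, then $\Ex(\tau_U^x)$ is bounded on bounded subsets of
$\Ll^{(j)}$, and from every $x\in\Xx^{(j)}$ the walk visits $U$ infinitely often
almost surely.
\end{thm}

\begin{proof}
(a) By Lemma \ref{lem:tight}, each coordinate of $(X_n^x)$ is tight. Hence $(X_n^x)$
is tight for every $x$, and Lemma \ref{lem:standard}(a) provides an invariant
probability measure $\nu$ on $\Xx^{(j)}$. Let $\nu'$ be another one. Under both
measures, the parity is uniform on $\Gamma^{(j)}$. So we can choose starting points
$\xi,\xi'$ with laws $\nu,\nu'$ and with $\pi(\xi)=\pi(\xi')$. Then $X_n^\xi$ and
$X_n^{\xi'}$ have laws $\nu$ and $\nu'$ for all $n$, and their distance tends to $0$
by Proposition \ref{pro:sync}. Therefore $\nu=\nu'$.

\smallskip
(b) Write $\Ll=\supp(\nu)$. Since $\nu$ charges every parity in $\Gamma^{(j)}$, there
is $y\in\Ll$ with $\pi(y)=\pi(x)$. The walk $(X_n^y)$ stays in $\Ll$ by Lemma
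\ref{lem:standard}(b), and $D_n(x,y)\to0$.

\smallskip
(c) Let $B$ be an open ball centred in $\Ll$, of radius $\delta$, such that the
concentric open ball of radius $2\delta$ lies in $U$. Put $F=F_B\,$. Lemma
\ref{lem:standard}(c) gives $\nu(B\setminus F)=0$, whence $\nu(F)\ge\nu(B)>0$.
Start the walk with law $\nu$. By \eqref{eq:first},
$$
\Prob[X_0\in F,\ X_1\notin F]\le\Prob[X_1\in B\setminus F]=0 .
$$
The events $[X_0\in F]$ and $[X_1\in F]$ have the same probability, so they agree
almost surely. Thus $\nu(\,\cdot\mid F)$ is invariant, and $\nu(F)=1$ by (a). In
particular, $F\cap\Ll$ is dense in $\Ll$. Any bounded subset of $\Ll$ is therefore
covered by finitely many balls of radius $\delta$ with centres in $F$, and
\eqref{eq:shadow} bounds $\Ex(\tau_U^x)$ on that subset.

Apply this to $B$ in place of $U$. By the strong Markov property, the walk from any
$y\in\Ll$ visits $B$ infinitely often. Given $x\in\Xx^{(j)}$, choose $y$ as in (b).
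Since $D_n(x,y)\to0$, the walk from $x$ visits $U$ infinitely often.
\end{proof}

\begin{rmks}\label{rmks}
(a) In part (c), $\Ex(\tau_U^x)$ is finite also for
$x\in\Xx^{(j)}\setminus\Ll^{(j)}$. To see this, let $B$ be the open unit ball around
some $z\in\Ll^{(j)}$, and let $0=T_0<T_1<\dots$ be the times when $(X_n^z)$ is in
$B$. By (c), the conditional mean of $T_{k+1}-T_k$ given the past at $T_k$ is at most
a constant $C$. At each $T_k\,$, the walk $(X_n^x)$ is in the compact set
$K=\{u\in\Xx^{(j)} : \|u-z\|\le\|x-z\|+1\}$. The sets
$\{u : \Prob[\tau_U^u\le m]>1/m\}$ are open by Fatou's lemma, increase with $m$, and
cover $K$ by (c). Fix $m$ such that the $m$-th set contains $K$. Then
$\Prob[\tau_U^x>T_{km}]\le(1-1/m)^k$, and summing over $k$ gives
$\Ex(\tau_U^x)\le Cm^2$.
\\[6pt]
(b) For $r_2=0$, it is asked in \cite[Remarks 4.10(b)]{KlWo} how to see from
$\supp(\mu)$ alone, without local contractivity, that the essential class in
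$\Xx^{(j)}$ is unique. The map $f$ in the proof of Lemma \ref{lem:once} decreases the
integer $\sum_i|x_i-y_i|$. By repetition, any two points of equal parity can be
merged. Two essential classes in $\Xx^{(j)}$ contain points of equal parity, so they
coincide. This needs no recurrence assumption. Existence of an essential class does
need more than \eqref{eq:standing}: for
$\mu=\frac12(\delta_{(1,-2)}+\delta_{(-2,1)})$, the sum of the two coordinates
increases at every step.
\end{rmks}

\section{Adding non-reflected coordinates}\label{sec:free}

Now let $(Y_n,V_n)$ be i.i.d. with $V_n\in\R^s$, where $V_n$ may depend on $Y_n\,$,
and put $Z_n=V_1+\dots+V_n\,$. Call $(Z_n)$ \emph{recurrent} if
$\liminf_n\|Z_n\|=0$ almost surely. Suppose for a moment that $s\in\{1,2\}$ and
$\Ex(\|V_1\|^s)<\infty$. Then $(Z_n)$ is recurrent if and only if $\Ex(V_1)=0$, by
the theorem of {\sc Chung and Fuchs}~\cite{ChFu} and the law of large numbers. So the
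following contains \cite[Theorem 5.1]{KlWo}. Its proof is the usual inducing argument
of infinite ergodic theory; compare {\sc Aaronson}~\cite[Chapter 1]{Aa}.

\begin{thm}\label{thm:free}
Suppose that the law of $Y_1$ satisfies the hypotheses of Theorem \ref{thm:main}, and
let $x\in\Ll^{(j)}$. Then $(X_n^x,Z_n)$ almost surely visits every neighbourhood of
$(x,0)$ infinitely often if and only if $(Z_n)$ is recurrent.
\end{thm}

\begin{proof}
Necessity is clear. Suppose that $(Z_n)$ is recurrent, and fix $\delta>0$. Since
Lebesgue measure is translation invariant, $M=\nu^{(j)}\otimes\mathrm{Leb}$ is
invariant for the Markov chain $(X_n^y,v+Z_n)$ on $\Xx\times\R^s$. The set
$H=\{(y,v) : \|v\|<\delta\}$ has finite measure, and the chain returns to it almost
surely from each of its points. Let $Q$ be the kernel of the chain observed at its
visits to $H$, and let $M_H$ be the restriction of $M$ to $H$. Decomposing according
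to the last previous visit to $H$, invariance of $M$ gives $M_HQ\le M_H\,$. Both
sides have the same finite mass, so they are equal.

Let $W=\{(y,v)\in H : \|y-x\|<\delta\}$. Then $M(W)>0$. By Poincar\'e's recurrence
theorem for the stationary $Q$-chain, there is $(y,v)\in W$ such that
$(X_n^y,v+Z_n)\in W$ infinitely often, almost surely. At those times
$\|Z_n\|<2\delta$ and $\|X_n^x-x\|\le D_n(x,y)+\|X_n^y-x\|<2\delta$. Now let $\delta$
run through a sequence tending to $0$.
\end{proof}

The last proof depends on the finiteness of $\nu^{(j)}$. It says nothing about the
problem, posed at the end of \cite{KlWo}, of deciding recurrence when the reflected
part is only null recurrent.

\end{document}
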